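\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\fq}{F_{q}}
\newcommand{\gq}{G_{q}}
\newcommand{\fm}{F_{M}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Free quasitopological groups on arbitrary spaces]{Free quasitopological groups on arbitrary spaces: topology, separation, and subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brazas and Emery described the free quasitopological group $F_q(X)$ on a $T_1$ space in terms of the cross powers of $X$. We extend their theorem to all spaces, find the exact range of each of its assertions, and strengthen its conclusions. We then solve their Hausdorff problem. If $X$ is countable and Hausdorff, then $F_q(X)$ is Hausdorff, but there is a regular space of cardinality $\aleph_1$ on which every continuous map to a Hausdorff semitopological group is constant. Finally, we prove that every closed subgroup of $F_q(X)$ is free in the sense of Graev, and that no other subgroup is free when $X$ is sequential and Hausdorff.
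\end{abstract}

\maketitle

\section{Introduction}

A group with a topology is \textit{semitopological} if its left and right translations are continuous, and \textit{quasitopological} if inversion is continuous as well. The \textit{free quasitopological group} $\fq(X)$ on a space $X$ is the free group $F(X)$ with the finest quasitopological group topology for which the inclusion of $X$ is continuous. It is the counterpart, for separately continuous multiplication, of Markov's free topological group $\fm(X)$.

Brazas and Emery \cite{BE} described $\fq(X)$ by means of the \textit{cross powers} $X^{\otimes n}$. A subset of $X^n$ is closed in $X^{\otimes n}$ when all of its sections, obtained by fixing all coordinates but one, are closed in $X$. Let $\fq(X)_n$ be the subspace of elements of length at most $n$ and let $W_n(X)=\coprod_{i=0}^n(X\sqcup X^{-1})^{\otimes i}$. Write $\sigma_n(x_1,\dots,x_n)=x_1\cdots x_n$, and let $\ii_n:W_n(X)\to\fq(X)_n$ be word reduction. Their main result \cite[Theorem 1.1]{BE} says that, for a $T_1$ space $X$, each $\sigma_n:X^{\otimes n}\to \fq(X)$ is a closed embedding, $\fq(X)$ is the direct limit of the spaces $\fq(X)_n$, and each $\ii_n$ is quotient.

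In this paper, we study $\fq(X)$ through its \textit{lines}, which are the maps $x\mapsto ax^{\pm1}b$ with $a,b\in F(X)$. Section \ref{seclines} establishes their incidence properties. In Section \ref{sectop}, starting from the $T_1$ case, we remove the separation hypothesis from the theorem above and strengthen its conclusions. Let $X_s$ be the set $X$ with the topology induced by the map from $X$ to its largest $T_1$ quotient. Recall that $X$ is $R_0$ if $x\in\overline{\{y\}}$ always implies $y\in\overline{\{x\}}$.

\begin{theorem}\label{main}
Let $X$ be any space and let $n\geq1$.
\begin{enumerate}
\item The map $\sigma_n:X_s^{\otimes n}\to\fq(X)$ is an embedding. Its image is closed if and only if $X$ is $T_1$.
\item $\fq(X)$ is the direct limit of the subspaces $\fq(X)_m$, $m\in\bbn$.
\item The map $\ii_n:W_n(X_s)\to\fq(X)_n$ is quotient.
\item The map $\sigma_n:X^{\otimes n}\to\fq(X)$ is an embedding if and only if $\ii_n:W_n(X)\to\fq(X)_n$ is quotient, and this happens if and only if $X$ is $R_0$.
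\item Every separately continuous map from $X^n$ to a topological group extends along $\sigma_n$ to a continuous map on $\fq(X)$.
\item If $X$ is $T_1$, then every compact subset of $\fq(X)$ is covered by finitely many lines, and every compact subset of $\fq(X)_n$ is the image under $\ii_n$ of a compact set.
\end{enumerate}
\end{theorem}

By the theorem of Brazas and Emery, every $T_1$ space is a closed subspace of a $T_1$ quasitopological group. They proved that $\fq$ also preserves the functionally Hausdorff property, and asked whether it preserves the Hausdorff property \cite[Theorem 5.14 and Problem 5.13]{BE}. In Section \ref{secsep}, we show that it does not and find the least size of a counterexample.

\begin{theorem}\label{mainsep}
\begin{enumerate}
\item If $X$ is countable and Hausdorff, then $\fq(X)$ is Hausdorff. If $X$ is countable and regular, then $\fq(X)$ has a base of clopen sets.
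\item There is a regular sequential space $X$ of cardinality $\aleph_1$ on which every continuous map to a Hausdorff semitopological group is constant. In particular, $\fq(X)$ is not Hausdorff.
\end{enumerate}
\end{theorem}

Regular spaces with no non-constant continuous real-valued functions are classical; see \cite{CW,Herrlich}. That property is strictly weaker than the one in (2), since Reznichenko and Tkachenko \cite{RT} constructed an infinite regular quasitopological group that has it.

Brazas and Emery also showed that a closed subspace $Y$ of a $T_1$ space $X$ generates a closed copy of $\fq(Y)$, and that for sequential Hausdorff $X$ the map $\fq(Y)\to\fq(X)$ is an embedding only if $Y$ is closed \cite[Theorems 1.2 and 6.2]{BE}. They asked which subgroups of $\fq(X)$ are free. For free Graev topological groups, open subgroups are free \cite{Br}, but closed subgroups need not be \cite{Brown}. In Section \ref{secsub}, we prove the following Nielsen--Schreier theorem, which answers their question for sequential Hausdorff spaces. Free Graev quasitopological groups are the based version of the groups $\fq(X)$; see Definition \ref{defgraev}.

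\begin{theorem}\label{mainsub}
Let $X$ be any space and let $H$ be a subgroup of $\fq(X)$.
\begin{enumerate}
\item If $H$ is closed, then $H$ is a free Graev quasitopological group. If it is also non-trivial, then it is isomorphic to some $\fq(Y)$ if and only if it is disconnected.
\item If $X$ is sequential and Hausdorff, then $H$ is a free Graev quasitopological group if and only if it is closed.
\end{enumerate}
\end{theorem}

Sequentiality cannot be omitted from (2), nor from \cite[Theorem 6.2]{BE} (Example \ref{exomega}). Example \ref{exiso} answers one more question from \cite{BE}: there are countable compact metric spaces $X,Y$ with $\fm(X)\cong\fm(Y)$ and $\fq(X)\not\cong\fq(Y)$. Throughout, spaces are non-empty and regular spaces are $T_1$.

\section{Lines in free quasitopological groups}\label{seclines}

For a based space $(X,\ast)$, let $F(X,\ast)$ be the free group on $X\setminus\{\ast\}$, with $\ast$ identified with the identity $e$. A \textit{line} in $F(X)$ or $F(X,\ast)$ is a triple $(a,\epsilon,b)$, where $a,b$ are group elements and $\epsilon=\pm1$. We regard it as the injection $\lambda(x)=ax^\epsilon b$ defined on $X$, and say that the points of $\lambda(X)$ lie on it. By \cite[Lemma 4.2]{BE},
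\begin{equation}\label{test}
C\text{ is closed}\iff \lambda^{-1}(C)\text{ is closed in $X$ for every line }\lambda
\end{equation}
for all $C\subseteq\fq(X)$.

\begin{definition}\label{defgraev}
The \textit{free Graev quasitopological group} $\gq(X,\ast)$ is $F(X,\ast)$ with the topology defined by \eqref{test}. We use the same name for any quasitopological group isomorphic to one of these.
\end{definition}

Translations and inversion permute the lines, so $\gq(X,\ast)$ is a quasitopological group. If $f$ is a continuous map from $X$ to a quasitopological group and $f(\ast)=e$, then the homomorphism extending $f$ is continuous along every line, and hence continuous. Thus $\gq(X,\ast)$ has the expected universal property. Note that $\fq(X)=\gq(X\sqcup\{\ast\},\ast)$. In this section, $G$ denotes either $\fq(X)$ or $\gq(X,\ast)$.

\begin{lemma}\label{incidence}
Two distinct lines in $G$ have only finitely many common points. Three distinct points of $G$ lie on only finitely many common lines.
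\end{lemma}

\begin{proof}
Suppose $ax^\epsilon b=cy^\delta d$ for infinitely many pairs $(x,y)$. Since lines are injective, there is such a pair in which neither $x$ nor $y$ is the basepoint or occurs in the reduced words $a,b,c,d$. Both sides are then reduced, and each has exactly one letter that does not occur in $a,b,c,d$. Hence $(a,\epsilon,b)=(c,\delta,d)$.

Now suppose the points $g_i=ax_i^\epsilon b$, $i=1,2,3$, are distinct. Set $u_i=x_1^\epsilon x_i^{-\epsilon}$, so that $g_1g_i^{-1}=au_ia^{-1}$ for $i=2,3$. Abelianizing shows that each of $x_1,x_2,x_3$ is the basepoint or occurs in one of $g_1,g_2,g_3$. This leaves finitely many choices of $(x_1,x_2,x_3,\epsilon)$. Fix one. If both $a$ and $a'$ are possible, then $a^{-1}a'$ commutes with $u_2$ and $u_3$. These two elements are linearly independent in the abelianization, while the centralizer of a non-trivial element of a free group is cyclic. Thus $a=a'$, and $b$ is determined too.
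\end{proof}

The first statement and \eqref{test} give the following.

\begin{corollary}\label{closedlines}
If $X$ is $T_1$, then $G$ is $T_1$ and every line is a closed embedding.
\end{corollary}

The next proposition is the analogue for $G$ of a result of Karlova and Mykhaylyuk on compact sets in the cross topology \cite{KM}.

\begin{proposition}\label{compact}
If $X$ is $T_1$, then every compact set $K\subseteq G$ is covered by finitely many lines.
\end{proposition}

\begin{proof}
Suppose not. Every point lies on a line, so Lemma \ref{incidence} lets us choose distinct $g_1,g_2,\ldots\in K$ such that no $g_m$ lies on a line through three earlier terms. Each line contains at most three terms. By \eqref{test}, every subset of $\{g_m\mid m\in\bbn\}$ is closed, contradicting the compactness of $K$.
\end{proof}

\begin{example}\label{exiso}
In $\bbr^2$, let $A=\{(0,0)\}\cup\{(1/j,0)\mid j\geq1\}$ and $Z=A\cup\{(1/j,1/k)\mid k\geq j\geq1\}$, where $j,k$ are integers. Let $\rho:Z\to A$ be the vertical projection, let $q:Z\to Z/A$ be the quotient map, and let $c$ be the point $q(A)$. Put $X=Z\sqcup\{o\}$ and $Y=A\sqcup Z/A$. Following Okunev's method \cite{Okunev}, define continuous maps
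\begin{align*}
X&\to\fm(Y), & z&\mapsto q(z)c^{-1}\rho(z), & o&\mapsto c,\\
Y&\to\fm(X), & q(z)&\mapsto z\rho(z)^{-1}o, & a&\mapsto a\quad(a\in A).
\end{align*}
They induce mutually inverse homomorphisms, so $\fm(X)\cong\fm(Y)$. The space $Y$ is a sum of two convergent sequences. By Corollary \ref{closedlines} and Proposition \ref{compact}, each compact subspace of $\fq(Y)$ has only finitely many non-isolated points. The compact subspace $X$ of $\fq(X)$ has infinitely many. Hence $\fq(X)$ and $\fq(Y)$ are not even homeomorphic.
\end{example}

\section{The topology of $\fq(X)$ for arbitrary spaces}\label{sectop}

Intersect all equivalence relations on $X$ that have closed classes, and let $r:X\to X_t$ be the resulting quotient map. Then $X_t$ is the largest $T_1$ quotient of $X$, and $r$ induces the topology of $X_s$.

We have $X=X_s$ if and only if $X$ is $R_0$. Indeed, the closures of points in $X_s$ are the fibers of $r$, so $X_s$ is $R_0$. Conversely, if $X$ is $R_0$, then the closures of points partition $X$ and are therefore the fibers of $r$. Every closed set is then a union of fibers, and so $X=X_s$.

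Call a surjection \textit{initial} if the closed sets of its domain are exactly the preimages of closed sets. Equivalently, it is a quotient map and every closed set is a union of fibers.

\begin{lemma}\label{initial}
The maps $\pi:\fq(X)\to\fq(X_t)$ and $r_n:W_n(X_s)\to W_n(X_t)$ induced by $r$ are initial.
\end{lemma}

\begin{proof}
Both maps are quotient, since $\fq$ and cross products preserve quotient maps \cite[Corollary 4.5 and Lemma 2.4]{BE}. Changing one letter at a time shows that closed subsets of $W_n(X_s)$ are unions of fibers of $r_n$.

Let $N=\overline{\{e\}}$ in $\fq(X)$, so that $\overline{\{g\}}=gN$ for all $g$. The set $N$ is invariant under inversion and conjugation, and $gN\subseteq N$ for $g\in N$. Thus it is a closed normal subgroup. Its cosets partition $X$ into closed sets, so $r(x)=r(y)$ implies $x^{-1}y\in N$. These elements normally generate $\ker\pi$, whence $\ker\pi\subseteq N$. A closed set containing $g$ therefore contains $g\ker\pi$.
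\end{proof}

\begin{lemma}\label{extension}
If $K$ is a topological group and $f:X^n\to K$ is separately continuous, then there is a continuous map $\widehat f:\fq(X)\to K$ with $\widehat f\circ\sigma_n=f$.
\end{lemma}

\begin{proof}
Given a word $x_1^{\epsilon_1}\cdots x_m^{\epsilon_m}$, put $s_0=0$ and $s_i=\epsilon_1+\dots+\epsilon_i$. Call $\max\{s_{i-1},s_i\}$ the \textit{level} of the $i$-th letter. Two adjacent letters that cancel have the same level, and deleting them changes no other level. Deleting all letters whose level is not $k$ therefore defines a function $p_k:F(X)\to F(X)$. Levels depend only on exponents. Hence, as $g$ moves along a line, one of the elements $p_k(g)$ moves along a line and the others remain fixed.

Set $f_0=f$. For $1\leq k\leq n$, let $f_k:F(X)^k\times X^{n-k}\to K$ be the extension of $f_{k-1}$ that is a homomorphism in the $k$-th variable:
\[
f_k(\dots,y_1^{\delta_1}\cdots y_m^{\delta_m},\dots)=f_{k-1}(\dots,y_1,\dots)^{\delta_1}\cdots f_{k-1}(\dots,y_m,\dots)^{\delta_m}.
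\]
Since $K$ is a topological group, this formula shows inductively that $f_k$ is continuous along lines in each of its first $k$ variables separately, and is continuous in each remaining variable. Thus $\widehat f(g)=f_n(p_1(g),\dots,p_n(g))$ is continuous along every line, and so is continuous by \eqref{test}. Finally, $p_k(x_1\cdots x_n)=x_k$ for $1\leq k\leq n$, which gives $\widehat f\circ\sigma_n=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\sigma_n^t$ and $\ii_n^t$ for the maps associated with $X_t$. By \cite[Theorem 1.1]{BE}, the first is a closed embedding and the second is quotient.

(1) On the summand $X_s^{\otimes n}$ of $W_n(X_s)$ we have $\pi\circ\sigma_n=\sigma_n^t\circ r_n$. Since $r_n$ is initial, this composition induces the topology of $X_s^{\otimes n}$. Since $\pi$ is initial, so does the injection $\sigma_n$. If $X$ is $T_1$, then $X=X_t$ and the image is closed. Otherwise there are $x\neq y$ with $r(x)=r(y)$. The element $x^{n+1}y^{-1}$ then lies in the closure of $\{x^n\}$ but not in the image of $\sigma_n$.

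(2) Each line maps $X$ continuously into some $\fq(X)_m$, so this follows from \eqref{test}.

(3) The map is continuous because $\pi\circ\ii_n=\ii_n^t\circ r_n$ and $\pi$ is initial. Suppose $C\subseteq\fq(X)_n$ and $\ii_n^{-1}(C)$ is closed in $W_n(X_s)$. Choose a set-theoretic section $s$ of $r$, and extend it to a homomorphism $s:F(X_t)\to F(X)$. Let $w$ be the reduced word of $g\in\fq(X)_n$. Replacing each letter $x^\epsilon$ of $w$ by $s(r(x))^\epsilon$ gives a word $w'$ with $r_n(w')=r_n(w)$ and $\ii_n(w')=s(\pi(g))$. By Lemma \ref{initial}, $g\in C$ if and only if $s(\pi(g))\in C$. Consequently,
\[
C=\pi^{-1}(\pi(C))\cap\fq(X)_n\quad\text{and}\quad \ii_n^{-1}(C)=(\ii_n^t\circ r_n)^{-1}(\pi(C)).
\]
Since $\ii_n^t\circ r_n$ is quotient, $\pi(C)$ is closed in $\fq(X_t)_n$. Hence $C$ is closed in $\fq(X)_n$.

(4) If $X$ is $R_0$, then $\ii_n:W_n(X)\to\fq(X)_n$ is quotient by (3). Next, suppose this map is quotient. A positive word of length $n$ has no other representative of length at most $n$, so $\ii_n^{-1}(\sigma_n(D))=D$ for all $D\subseteq X^{\otimes n}$. Thus $\sigma_n$ takes closed sets to closed subsets of $\fq(X)_n$, and it is an embedding. Finally, if $\sigma_n$ embeds $X^{\otimes n}$, then $X^{\otimes n}=X_s^{\otimes n}$ by (1). Considering the sets $U\times X^{n-1}$ gives $X=X_s$.

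(5) This is Lemma \ref{extension}.

(6) The first assertion is Proposition \ref{compact}. For the second, it now suffices to lift $K\cap\lambda(X)$, where $K\subseteq\fq(X)_n$ is compact and $\lambda=(a,\epsilon,b)$ is a line. If the lengths of $a$ and $b$ add up to at least $n$, this set is finite. Otherwise, sending $x$ to the unreduced word $ax^\epsilon b$ lifts $\lambda$ continuously to $W_n(X)$, and $\lambda^{-1}(K)$ is compact by Corollary \ref{closedlines}.
\end{proof}

\section{Separation axioms}\label{secsep}

When there are only countably many lines, an open set can be constructed one line at a time.

\begin{proof}[Proof of Theorem \ref{mainsep}(1)]
List the lines without repetition and let $L_0,L_1,\dots$ be their images. Each $L_k$ is a copy of $X$, and a set is open exactly when its trace on each $L_k$ is relatively open. Given $g\neq h$, put $P_k=\{g,h\}\cup\bigcup_{j<k}L_j$. By Lemma \ref{incidence}, $P_k\cap L_k$ is finite.

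Start with $U_0=\{g\}$ and $V_0=\{h\}$, and suppose that disjoint sets $U_k,V_k\subseteq P_k$ are given. Since $L_k$ is Hausdorff, it has disjoint relatively open subsets $U'_k,V'_k$ with
\[
U'_k\cap P_k=U_k\cap L_k\quad\text{and}\quad V'_k\cap P_k=V_k\cap L_k.
\]
The sets $U_{k+1}=U_k\cup U'_k$ and $V_{k+1}=V_k\cup V'_k$ are disjoint, and their traces on $P_k$ are $U_k$ and $V_k$. Hence $U=\bigcup_kU_k$ and $V=\bigcup_kV_k$ meet $L_k$ in $U'_k$ and $V'_k$ respectively. They are disjoint open neighborhoods of $g$ and $h$.

A countable regular space is Lindel\"of, hence Tychonoff, and so has a base of clopen sets. If $X$ is regular and $O$ is an open neighborhood of $g$, we can therefore choose every $U_k'$ to be clopen in $L_k$ and contained in $O$. Then $U$ is clopen and $g\in U\subseteq O$.
\end{proof}

Like the classical regular spaces that are not completely regular (see \cite{CW}), the building block of our counterexample is a chain with a point at each end.

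\begin{definition}
The space $T$ consists of two \textit{ends} $p,q$, \textit{vertices} $v(k,\alpha)$, and \textit{edges} $d(k,\alpha,\beta)$, where $k\in\bbz$ and $\alpha,\beta<\omega_1$. The edge $d(k,\alpha,\beta)$ is a single point, and is \textit{incident} with $v(k,\alpha)$ and $v(k+1,\beta)$. Give $v(k,\alpha)$ height $k$ and $d(k,\alpha,\beta)$ height $k+\frac12$.

Edges are isolated. A basic neighborhood of a vertex consists of the vertex and all but finitely many of its incident edges. For $m\in\bbn$, the $m$-th basic neighborhood of $q$ consists of $q$ and all points of height greater than $m$. That of $p$ consists of $p$ and all points of height less than $-m$.
\end{definition}

The space $T$ is $T_1$. Two vertices share at most one edge, so basic neighborhoods of vertices are clopen. The closure of the $(m+1)$-st neighborhood of an end lies in the $m$-th. Thus $T$ is regular. It is also Fr\'echet--Urysohn, since the ends have countable bases and each vertex has a neighborhood that is the one-point compactification of a discrete space.

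\begin{lemma}\label{ends}
If $f:T\to K$ is a continuous map to a semitopological group, then any open neighborhoods $U$ of $f(p)$ and $V$ of $f(q)$ intersect.
\end{lemma}

\begin{proof}
Choose integers $i<j$ such that $f(d(i,\alpha,\beta))\in U$ and $f(d(j,\alpha,\beta))\in V$ for all $\alpha,\beta$. Given $\alpha_i,\dots,\alpha_{j+1}<\omega_1$ and $i\leq k\leq j$, write $t_k=f(v(k,\alpha_k))$ and $x_k=f(d(k,\alpha_k,\alpha_{k+1}))$, and set
\[
u_k=x_it_{i+1}^{-1}x_{i+1}\cdots t_k^{-1}x_k,\qquad w_k=x_kt_{k+1}^{-1}x_{k+1}\cdots t_j^{-1}x_j.
\]
Here $u_k$ depends only on $\alpha_i,\dots,\alpha_{k+1}$, and $w_k$ only on $\alpha_k,\dots,\alpha_{j+1}$. We always have $u_i\in U$, $w_j\in V$, and $u_j=w_i$.

Let $i<k\leq j$. The continuous maps $y\mapsto u_{k-1}t_k^{-1}f(y)$ and $y\mapsto f(y)t_k^{-1}w_k$ send $v(k,\alpha_k)$ to $u_{k-1}$ and $w_k$ respectively. This has two consequences.
\begin{itemize}
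\item[(a)] If $\alpha_i,\dots,\alpha_k$ are fixed and $u_{k-1}\in U$, then $u_k\in U$ for all but finitely many $\alpha_{k+1}$.
\item[(b)] If $\alpha_k,\dots,\alpha_{j+1}$ are fixed and $w_k\in V$, then $w_{k-1}\in V$ for all but finitely many $\alpha_{k-1}$.
\end{itemize}

We first choose countably infinite sets $A_i,\dots,A_{j+1}\subseteq\omega_1$, in this order, so that $u_k\in U$ for every tuple in $A_i\times\dots\times A_{k+1}$. The first two sets are arbitrary. Once $A_i,\dots,A_k$ are chosen, (a) excludes only countably many values of $\alpha_{k+1}$ in total, and we take $A_{k+1}$ to avoid them.

We then choose elements in the opposite order. Take any $\alpha_{j+1}\in A_{j+1}$ and $\alpha_j\in A_j$. For $k=j,j-1,\dots,i+1$, use (b) to pick $\alpha_{k-1}$ in the infinite set $A_{k-1}$ so that $w_{k-1}\in V$. For the resulting tuple, $u_j=w_i\in U\cap V$.
\end{proof}

In particular, $\fq(T)$ is not Hausdorff. To make all maps constant, we use the classical device of repeatedly attaching a space with two inseparable points (cf.\ \cite{Herrlich}).

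\begin{proof}[Proof of Theorem \ref{mainsep}(2)]
Let $X_0$ be a two-point set. Form $X_{m+1}$ by attaching, for every ordered pair of distinct points of $X_m$, a new copy of $T$ with those points as its ends. Declare a subset of $X=\bigcup_mX_m$ to be open if its trace on every attached copy is open in that copy. Then $X$ is $T_1$ and has cardinality $\aleph_1$. It is sequential, being a quotient of a sum of copies of $T$. Any two distinct points are the ends of some copy, so by Lemma \ref{ends} every continuous map from $X$ to a Hausdorff semitopological group is constant.

To prove regularity, let $O$ be an open neighborhood of $x\in X$. We construct sets $U_m\subseteq C_m\subseteq O\cap X_m$ such that $x\in U_m$ whenever $x\in X_m$. Put $U_0=C_0=\{x\}\cap X_0$. Let $T'$ be a copy attached to $X_m$, with set of ends $E=T'\cap X_m$. The finite set $(U_m\cup\{x\})\cap T'$ lies in the open subset $(O\cap T')\setminus(E\setminus U_m)$ of $T'$. By regularity of $T'$, it has an open neighborhood $U'$ in $T'$ whose closure $\overline{U'}$ in $T'$ lies in that subset. Set $C'=\overline{U'}\cup(C_m\cap E)$. Then $U'\cap E=U_m\cap E$ and $C'\cap E=C_m\cap E$.

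Obtain $U_{m+1}$ and $C_{m+1}$ by adding all the sets $U'$ and $C'$ to $U_m$ and $C_m$ respectively. The unions $U=\bigcup_mU_m$ and $C=\bigcup_mC_m$ meet each copy $T'$ in $U'$ and $C'$. Hence $U$ is open, $C$ is closed, and $x\in U\subseteq C\subseteq O$.
\end{proof}

\section{Subgroups of free quasitopological groups}\label{secsub}

We use the Nielsen--Schreier theorem in the following form \cite[Section I.3]{LS}. If $H$ is a subgroup of a free group with basis $B$, then there are representatives $\tau(v)$ of the right cosets $v$ of $H$ such that the non-trivial elements $\tau(v)x\tau(vx)^{-1}$, $x\in B$, form a basis of $H$. We give this basis a quotient topology, as is done for open subgroups of free topological groups in \cite{Br}.

\begin{theorem}\label{schreier}
For any based space $(X,\ast)$, every closed subgroup $H$ of $\gq(X,\ast)$ is a free Graev quasitopological group.
\end{theorem}

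\begin{proof}
For right cosets $v,w$, let $X_{v,w}=\{x\in X\mid vx=w\}$. This is the preimage of $H$ under the line $x\mapsto\tau(v)x\tau(w)^{-1}$, so it is closed in $X$. Let $\gamma_{v,w}:X_{v,w}\to H$ be the restriction of that line. Let $S$ be the union of the images of all $\gamma_{v,w}$, with the finest topology making these maps continuous. Then $S$ consists of $e$ and a basis of $H$, and the inclusion $S\to H$ is continuous. It induces a continuous bijective homomorphism $\theta:\gq(S,e)\to H$.

Let $C\subseteq\gq(S,e)$ be closed. We check \eqref{test} for $\theta(C)$. For a line $\lambda(x)=axb$, we have $\lambda^{-1}(H)=X_{v,w}$, where $v=Ha$ and $w=Hb^{-1}$. On this set,
\[
\lambda(x)=\bigl(a\tau(v)^{-1}\bigr)\,\gamma_{v,w}(x)\,\bigl(\tau(w)b\bigr),
\]
and the outer factors are fixed elements of $H$. Therefore $\theta^{-1}\circ\lambda:X_{v,w}\to\gq(S,e)$ is continuous. It follows that $\lambda^{-1}(\theta(C))$ is closed in $X_{v,w}$, and hence in $X$. For a line $x\mapsto ax^{-1}b$, apply the same argument to $C^{-1}$ and the line $x\mapsto b^{-1}xa^{-1}$. Thus $\theta$ is a homeomorphism.
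\end{proof}

The next lemma uses Graev's argument for topological groups \cite{Graev}, in the form given in \cite[Section 2]{Br}.

\begin{lemma}\label{markov}
A non-trivial group $\gq(S,\ast)$ is isomorphic to some $\fq(Y)$ if and only if it is disconnected.
\end{lemma}

\begin{proof}
The exponent sum maps $\fq(Y)$ continuously onto $\bbz$, so $\fq(Y)$ is disconnected. If $S$ is connected, then each set $gS^{\pm1}$ is connected and contains $g$, and induction on word length shows that $\gq(S,\ast)$ is connected.

It remains to treat the case $S=S_0\sqcup S_1$, with $\ast\in S_0$ and $s\in S_1$. Let $q:S\to Y$ be the quotient map identifying $\ast$ with $s$. Define $S\to\fq(Y)$ by $z\mapsto q(z)q(s)^{-1}$ on $S_0$ and $z\mapsto q(z)$ on $S_1$. Define $Y\to\gq(S,\ast)$ by $q(z)\mapsto zs$ for $z\in S_0$ and $q(z)\mapsto z$ for $z\in S_1$. These maps are well defined and continuous, and they induce mutually inverse homomorphisms.
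\end{proof}

The following property of free groups will rule out non-closed subgroups.

\begin{lemma}\label{ramsey}
Let $S$ be $T_1$, and let $h_1,h_2,\dots$ be distinct elements of $\gq(S,\ast)$ such that every subset of $D=\{h_k\mid k\in\bbn\}$ is closed. Then there is an infinite set $I\subseteq\bbn$ such that $B=\{h_jh_k^{-1}\mid j,k\in I,\ j<k\}$ is closed.
\end{lemma}

\begin{proof}
We claim that, given a line $(a,\epsilon,b)$, every infinite subset of $\bbn$ has an infinite subset $J$ such that no $h_jh_k^{-1}$ with $j<k$ in $J$ lies on that line. If not, Ramsey's theorem gives an infinite set $J$ and points $z_{jk}\in S$ with $h_jh_k^{-1}=az_{jk}^\epsilon b$ for all $j<k$ in $J$. Fix such $j<k$. For every $l>k$ in $J$,
\[
z_{jl}^{\epsilon}z_{kl}^{-\epsilon}=a^{-1}h_jh_k^{-1}a\neq e.
\]
Thus $z_{jl}$ is the basepoint or occurs in the fixed element $a^{-1}h_jh_k^{-1}a$. This is impossible, since $l\mapsto z_{jl}$ is injective. The claim follows.

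Put $J_1=\bbn$. Given $J_1,\dots,J_m$, let $n_m=\min J_m$ and $B_m=\{h_{n_i}h_{n_l}^{-1}\mid i<l\leq m\}$. By Lemma \ref{incidence}, only finitely many lines contain three distinct points of $B_m$. Use the claim to find an infinite set $J_{m+1}\subseteq J_m\setminus\{n_m\}$ such that no $h_jh_k^{-1}$ with $j<k$ in $J_{m+1}$ lies on any of them. Let $I=\{n_m\mid m\in\bbn\}$.

Consider a line $\lambda$. If $B\cap\lambda(S)$ is finite, then $\lambda^{-1}(B)$ is closed. Otherwise $\lambda$ contains three distinct points of some $B_m$, and so $B\cap\lambda(S)\subseteq\bigcup_{i\leq m}h_{n_i}D^{-1}$. Every subset of this finite union is closed, so again $\lambda^{-1}(B)$ is closed. Now apply \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsub}]
Theorem \ref{schreier} and Lemma \ref{markov} give (1). For (2), suppose that $H\cong\gq(S,\ast)$ is not closed. The space $S$ is $T_1$, since it injects continuously into $\fq(X)$. By \eqref{test} and sequentiality, there are a line $\lambda$ and a convergent sequence $x_k\to x$ of distinct points such that $h_k=\lambda(x_k)\in H$ and $g=\lambda(x)\notin H$.

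For any $A\subseteq\bbn$, the set $\{x\}\cup\{x_k\mid k\in A\}$ is compact, hence closed in $X$. By Corollary \ref{closedlines}, $\{h_k\mid k\in A\}$ is closed in $H$. Lemma \ref{ramsey} gives an infinite set $I$ such that $B=\{h_jh_k^{-1}\mid j,k\in I,\ j<k\}$ is closed in $H$. However, the closure of $B$ in $\fq(X)$ contains $h_jg^{-1}$ for every $j\in I$, and therefore contains $gg^{-1}=e$. Since $e\in H\setminus B$, this is a contradiction.
\end{proof}

Outside the sequential setting, a non-closed subgroup can be free even when $X$ is compact Hausdorff.

\begin{example}\label{exomega}
Give $Y=[0,\omega_1)$ and $X=[0,\omega_1]$ the order topology. The image of $\fq(Y)\to\fq(X)$ is not closed, since it meets $X$ in $Y$. We show that this map is nevertheless an embedding.

For $\alpha\in Y$, let $\rho_\alpha:F(X)\to F(Y)$ be the homomorphism that fixes $Y$ and sends $\omega_1$ to $\alpha$. Call a closed unbounded subset of $Y$ a \textit{club}. Given a closed set $C\subseteq\fq(Y)$, put
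\[
C^*=\{g\in F(X)\mid \rho_\alpha(g)\in C\text{ for all $\alpha$ in some club}\}.
\]
Then $C^*\cap F(Y)=C$, so it suffices to show that $D=\lambda^{-1}(C^*)$ is closed in $X$ for every line $\lambda=(a,\epsilon,b)$ in $F(X)$.

Each set $C_\alpha=\{y\in Y\mid\rho_\alpha(a)y^\epsilon\rho_\alpha(b)\in C\}$ is closed in $Y$. A point $y\in Y$ belongs to $D$ exactly when there is a club $K_y$ with $y\in C_\alpha$ for all $\alpha\in K_y$. Since $Y$ is first countable and countable intersections of clubs are clubs, $D\cap Y$ is closed in $Y$.

It remains to show that $\omega_1\in D$ when $D\cap Y$ is unbounded. By diagonal intersection, there is a club of ordinals $\alpha$ that are limit points of $D\cap Y$ and belong to $K_y$ for every $y\in D$ with $y<\alpha$. For such $\alpha$, the closed set $C_\alpha$ contains $D\cap[0,\alpha)$, and hence contains $\alpha$. This says that $\rho_\alpha(\lambda(\omega_1))\in C$. Thus $\omega_1\in D$.
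\end{example}

Two problems are left open by these results. We have not characterized the free subgroups of $\fq(X)$, or the subspaces $Y$ for which $\fq(Y)\to\fq(X)$ is an embedding, when $X$ is not sequential. Example \ref{exomega} shows that closedness cannot be the answer to either question. We also have no intrinsic description of the uncountable spaces $X$ for which $\fq(X)$ is Hausdorff. Is every second countable Hausdorff space among them?

\end{document}
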